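\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Fock}{\mathbb{H}^2_d}
\newcommand{\Mult}{\mathbb{H}^\infty_d}
\newcommand{\Hb}{\mathscr{H}^{\mathrm t}(b)}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title{Free sub-Hardy Hilbert spaces via the Wold decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

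\begin{document}
\maketitle

\begin{abstract}
A theorem of Jury and Martin asserts the equivalence of five conditions on a non-column--extreme multiplier $b$ of the full Fock space. We give a short proof, from the Wold decomposition, that four of them are equivalent and that the fifth, density of the free polynomials in the de Branges--Rovnyak space of $b$, implies the others. The remaining implication is false in two or more variables: we identify the missing condition and give a counterexample. The same construction answers a question of Popescu on Toeplitz factorization in the negative. As an application, we obtain the non-commutative rational Fej\'er--Riesz theorem with no increase in realization size.
\end{abstract}

\section{Introduction}

This paper concerns the link between Toeplitz factorization and de Branges--Rovnyak spaces in several non-commuting (NC) variables. We first recall the picture in one variable. If $b$ is a non-extreme point of the unit ball of $H^\infty$, Szeg\H{o}'s theorem provides an outer function $a$ with $|a|^2+|b|^2=1$ on the circle. Sarason showed that the de Branges--Rovnyak space $\mathscr H(b)$ is then the domain of the adjoint of multiplication by $b/a$, that the polynomials are dense in it, and that the powers of the backward shift tend strongly to zero on it \cite{Sa1,Sa2}.

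In $d$ variables the Hardy space is replaced by the Fock space $\Fock$, with its left and right shifts $L_j$ and $R_j$. (Notation is collected in Section \ref{sec:back}.) A bounded operator $T$ is \emph{left Toeplitz} if $L_j^*TL_k=\delta_{jk}T$. It is \emph{factorable} if $T=G^*G$ for a bounded right multiplier $G$. The following question comes from \cite{P3}; see \cite[Question 1]{JM}.

\begin{quest}[Popescu]\label{Q}
Must a positive left Toeplitz operator which dominates a non-zero factorable operator be factorable?
\end{quest}

Jury and Martin \cite{JM} studied the operators $T=I-b(R)^*b(R)$. A contractive multiplier $b$ is \emph{non-column--extreme} (non-CE) when this $T$ has a non-zero factorable minorant. To such a $b$ they attach an outer multiplier $a$, its \emph{Sarason function}. Let $\Hb$ be the de Branges--Rovnyak space of $b(R)$, let $X_j:=L_j^*|_{\Hb}$, and let $H$ be the closure of the operator $b(R)a(R)^{-1}$ defined on $\Ran a(R)$. The main theorem of \cite{JM} asserts that the following are equivalent.
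\begin{enumerate}
\item[(i)] The column $c=\col{b}{a}$ is inner.
\item[(ii)] $X^*$ is pure: $\sum_{|\omega|=n}\|X^\omega f\|_b^2\to0$ for every $f\in\Hb$.
\item[(iii)] $\sum_{|\omega|=n}\|X^\omega b^\tp\|_b^2\to0$.
\item[(iv)] The free polynomials, or the NC Szeg\H{o} kernels, span a dense subspace of $\Hb$.
\item[(v)] $\Hb=\Dom H^*$.
\end{enumerate}

This statement cannot be proved as it stands, since (i) does not imply (iv) when $d\ge2$. We prove every implication in it that is true, and disprove the rest. The operator $H$ acts as right multiplication by the formal series $h:=(a^\tp)^{-1}b^\tp$. Let $H_{\max}\supseteq H$ be right multiplication by $h$ on the domain $\{g\in\Fock: gh\in\Fock\}$.

\begin{thm}\label{main}
Let $b$ be a non-CE contractive multiplier. Conditions \emph{(i)}, \emph{(ii)}, \emph{(iii)} and \emph{(v)} are equivalent. Condition \emph{(iv)} holds if and only if they hold and $H=H_{\max}$.
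\end{thm}

The equality $H=H_{\max}$ is automatic when $d=1$ (Lemma \ref{max}) and when $b$ is rational (Theorem \ref{rat}). In those cases all five conditions are equivalent. In general we have the following.

\begin{thm}\label{examples}
Let $d\geq2$.
\begin{enumerate}
\item[\emph{(a)}] There is a non-CE $b$ which satisfies \emph{(i)} but not \emph{(iv)}.
\item[\emph{(b)}] The answer to Question \ref{Q} is no.
\end{enumerate}
\end{thm}

The argument in \cite{JM}, the only earlier one known to us, uses transfer-function realizations, a rank-two defect formula, a convergence theorem for Sarason functions, an orthogonal decomposition of $\Hb$, and the theory of affiliated operators of \cite{JM2}. None of these is needed here. The Wold decomposition writes $I-b(R)^*b(R)=a(R)^*a(R)+E^*E$ and identifies $\Hb$ with a space of triples $(f,g,u)$, where $u$ lies in the closed range of $E$. Each of (i), (ii), (iii) and (v) then says that the third coordinate vanishes. This also yields the coefficient formulas for $a$.

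Both ingredients have a history. The decomposition of a Toeplitz operator in Lemma \ref{wold} is essentially Popescu's \cite{P3}. The space of triples is the Sz.-Nagy--Foia\c{s} model, whose free version is in \cite{P2}. Its identification with the de Branges--Rovnyak space is classical in one variable \cite{BK,NV}, where it has been used to derive Sarason's results and their extensions \cite{AM,Ti}. For a comparison of the two free models see \cite{MS}. We reprove what we use, and rely on no result of \cite{JM}.

Theorem \ref{main} is proved in Sections \ref{sec:model} and \ref{sec:graph}, and Theorem \ref{examples} in Section \ref{sec:ex}. Section \ref{sec:rat} treats rational multipliers.

\section{Background and Notation}\label{sec:back}

\subsection{Shifts and multipliers}

Fix $d\in\mathbb N\cup\{\infty\}$. The space $\Fock$ consists of the formal series $f=\sum_\omega\hat f_\omega\fz^\omega$ with square-summable coefficients, indexed by words $\omega$ in $d$ letters. Inner products are conjugate-linear in the first argument. We write $f(0)=\hat f_\emptyset$, and $f^\tp$ is obtained from $f$ by reversing all words. The shifts are $L_jf=\fz_jf$ and $R_jf=f\fz_j$.

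The algebra of bounded left multipliers is $\Mult$. For $b\in\Mult$, the operator $b(R)$ is right multiplication by $b^\tp$. These \emph{right multipliers} are exactly the bounded operators commuting with every $L_j$, and they form the weak operator closure of the polynomials in $R$ \cite[Theorem 1.2]{DP}. A multiplier, or a column of multipliers, is \emph{inner} if it is isometric and \emph{outer} if it has dense range. Throughout,
\[ B:=b(R),\qquad A:=a(R). \]
For contractive $b$, the space $\Hb$ is the range of $\sqrt{I-BB^*}$, with the norm $\|\cdot\|_b$ for which this operator is a co-isometry onto it.

Each $f\in\Fock$ can be evaluated at any strict row contraction $Z$ of matrices, by summing its homogeneous parts. The \emph{NC Szeg\H{o} kernel} $K\{Z,y,v\}$ is the vector representing the functional $f\mapsto y^*f(Z)v$. Every monomial is such a kernel, for a suitable jointly nilpotent $Z$.

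\subsection{Row isometries}

A \emph{row isometry} is a tuple $V=(V_j)$ with $V_j^*V_k=\delta_{jk}I$. Its \emph{wandering space} is $\bigcap_j\ker V_j^*$, and $V$ is \emph{Cuntz} if this space is zero. The Wold decomposition \cite{P1} states that a row isometry with $k$-dimensional wandering space is unitarily equivalent to the direct sum of $k$ copies of $L$ and a Cuntz row isometry. If $V$ has a cyclic vector, then the projection of that vector spans the wandering space, so $k\le1$.

For $f\in\Fock$ and a Cuntz row isometry $W$,
\begin{equation}\label{tails}
\sum_{|\omega|=n}\|(L^\omega)^*f\|^2\to0,\qquad \sum_{|\omega|=n}\|(W^\omega)^*u\|^2=\|u\|^2 .
\end{equation}
Moreover, for bounded $Y$,
\begin{equation}\label{noint}
YW_j=L_jY\ \text{ for all } j\quad\Longrightarrow\quad Y=0,
\end{equation}
because for every $n$ the elements of $\Ran Y$ have no terms of degree below $n$. In particular, a closed $L\oplus L$-invariant subspace of $\Fock\oplus\Fock$ has no Cuntz part. If its wandering space is one-dimensional, it is therefore the range of an inner column.

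\section{The Sarason outer function and a model space}\label{sec:model}

\begin{lemma}\label{wold}
Let $T\ge0$ be left Toeplitz. There are $a\in\Mult$, either zero or outer with $a(0)>0$, a Cuntz row isometry $W$ on a space $\cK$, and a bounded $E:\Fock\to\cK$ with $EL_j=W_jE$, such that
\[ T=A^*A+E^*E\qquad\text{and}\qquad \Delta:=\col{A}{E}\ \text{ has dense range in }\ \overline{\Ran A}\oplus\cK. \]
Every right multiplier $G$ with $G^*G\le T$ satisfies $G^*G\le A^*A$. Hence $T$ is factorable if and only if $E=0$, and then $A$ is its only outer factor up to a unimodular constant.
\end{lemma}

\begin{proof}
The formula $V_j\sqrt T=\sqrt TL_j$ defines a row isometry on $\overline{\Ran\sqrt T}$ with cyclic vector $\sqrt T1$. By the Wold decomposition we may identify $V$ with $L\oplus W$ or with $W$. Let $A$ and $E$ be the components of $\sqrt T$, with $A=0$ in the second case. In the first case $A$ commutes with $L$ and has dense range, and we rotate it so that $a(0)>0$.

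If $G^*G\le T$, then $G=Y\Delta$ for a contraction $Y$ on $\overline{\Ran\Delta}$, and $YV_j=L_jY$. By \eqref{noint}, $Y$ vanishes on $\cK$. So $G=Y_0A$ for a contraction $Y_0$, and $G^*G\le A^*A$. If $G$ is outer and $G^*G=T$, then $Y_0$ is a unitary commuting with $L$. It preserves the wandering space $\mathbb C1$, and so it is a scalar.
\end{proof}

Now let $b$ be non-CE, and apply the lemma to $T=I-B^*B$. Then $a\ne0$. Put
\[ J:=\begin{pmatrix}B\\A\\E\end{pmatrix},\qquad U_j:=L_j\oplus L_j\oplus W_j,\qquad
\cM:=\ker J^*=\{(f,g,u):B^*f+A^*g+E^*u=0\}. \]
The operator $J$ is an isometry and $JL_j=U_jJ$, so $\cM$ is invariant under each $U_j^*$.

\begin{prop}\label{model}
The map $\pi(f,g,u):=f$ is unitary from $\cM$ onto $\Hb$. Its inverse $\Gamma$ satisfies $\Gamma X_j=U_j^*\Gamma$. Moreover $b^\tp\in\Hb$, and
\begin{equation}\label{gb}
\Gamma b^\tp=\big(b^\tp,\ a^\tp-a(0)^{-1},\ E1\big).
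\end{equation}
\end{prop}

\begin{proof}
Regard $\pi$ as a map from $\cM$ to $\Fock$. It is injective because $\Delta^*$ is. The operator $\pi\pi^*$ is the upper left entry of the projection $I-JJ^*$ onto $\cM$, namely $I-BB^*$. The polar decomposition therefore reads $\pi=\sqrt{I-BB^*}\,\Omega$, with $\Omega$ unitary from $\cM$ onto the closed range of $\sqrt{I-BB^*}$. This is the first claim. The second follows from $\pi U_j^*=L_j^*\pi$.

With $e:=(0,1,0)$, the right side of \eqref{gb} is $J1-a(0)^{-1}e$. It lies in $\cM$, since $J^*J1=1$ and $J^*e=A^*1=a(0)$.
\end{proof}

The Sarason function is defined in \cite{JM} by the following two formulas, so it is our $a$.

\begin{cor}
We have $a(0)^2=1-|b(0)|^2-\sum_j\|X_jb^\tp\|_b^2$, and $\hat a_\omega=-a(0)\ip{b^\tp}{X^\omega b^\tp}_b$ for $\omega\ne\emptyset$.
\end{cor}

\begin{proof}
Since $U_j^*e=0$, we have $\Gamma X^\omega b^\tp=U_{i_1}^*\cdots U_{i_n}^*J1$ for $\omega=i_1\cdots i_n\ne\emptyset$. The unit vector $J1$ has component $(b(0),a(0),0)$ in the wandering space of $U$, which gives the first formula. The vector $\Gamma X^\omega b^\tp\in\cM$ is orthogonal to $J1$, and its inner product with $e$ is $\hat a_\omega$. Together with \eqref{gb}, this gives the second.
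\end{proof}

\section{Smirnov graphs and the main theorem}\label{sec:graph}

Since $a(0)\neq0$, the formal series $h=(a^\tp)^{-1}b^\tp$ is defined. With the value written first, the graphs of $H$ and $H_{\max}$ are
\[ \cG:=\overline{\Ran\col{B}{A}}\quad\subseteq\quad\cG_{\max}:=\{(f,g)\in\Fock\oplus\Fock: f=gh\}. \]
The second space is closed, since each coefficient of $gh$ depends on finitely many coefficients of $g$. By the definition of $\cM$,
\begin{equation}\label{perp}
(f,g)\perp\cG\iff(f,g,0)\in\cM .
\end{equation}

\begin{lemma}\label{poly}
The free polynomials and the NC Szeg\H{o} kernels belong to $\Hb$. Each family has closed span $\pi(\cG_{\max}^\perp\oplus0)=\Dom H_{\max}^*$.
\end{lemma}

\begin{proof}
Let $q_\omega$ be the polynomial for which $\ip{q_\omega}{g}$ is the coefficient of $\fz^\omega$ in $gh$. By definition, $\cG_{\max}$ is the orthogonal complement of the pairs $(\fz^\omega,-q_\omega)$. These pairs therefore span a dense subspace of $\cG_{\max}^\perp$, and \eqref{perp} gives $\Gamma\fz^\omega=(\fz^\omega,-q_\omega,0)$. This proves the claim for polynomials.

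The kernels include the monomials, so it remains to place each kernel in $\pi(\cG_{\max}^\perp\oplus0)$. If $a^\tp(Z)v=0$, then $K\{Z,v,v\}\perp\Ran A$, which forces $v=0$. So $a^\tp(Z)$ is invertible for every strict row contraction $Z$. If $f=gh$, comparison of Taylor series along $\zeta\mapsto\zeta Z$ gives $f(Z)=g(Z)a^\tp(Z)^{-1}b^\tp(Z)$. Hence the pair $\big(K\{Z,y,v\},-K\{Z,y,a^\tp(Z)^{-1}b^\tp(Z)v\}\big)$ is orthogonal to $\cG_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Gamma f=(f,g,u)$, then Proposition \ref{model} and \eqref{tails} give
\[ \lim_{n\to\infty}\sum_{|\omega|=n}\|X^\omega f\|_b^2=\|u\|^2 . \]
So (ii) says that every element of $\cM$ has $u=0$. By \eqref{gb}, (iii) says that $E1=0$. Condition (i) says that $E=0$.

If $E=0$ then $\cK=0$, so (i) implies (ii), which trivially implies (iii). If $E1=0$, then $E\fz^\omega=W^\omega E1=0$ for every $\omega$, so (iii) implies (i).

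By \eqref{perp}, $\Dom H^*$ consists of those $f\in\Hb$ with $u=0$, and on it $\|\cdot\|_b$ is the graph norm. So (v) is equivalent to (ii).

By Lemma \ref{poly}, (iv) says that $\cM=\cG_{\max}^\perp\oplus0$. Since $\cG_{\max}^\perp\oplus0\subseteq\cG^\perp\oplus0\subseteq\cM$, this holds exactly when $\cG=\cG_{\max}$ and (ii) holds.
\end{proof}

If the operator in (v) is read as $H_{\max}$ instead of $H$, then Lemma \ref{poly} shows that (v) becomes a restatement of (iv). Both readings of (v) are thus covered. The next lemma compares the two operators; its first step is from \cite{JM1}.

\begin{lemma}\label{max}
The space $\cG_{\max}$ is the range of an inner column $C'=\col{B'}{A'}$, and $\col{B}{A}=C'\Theta$ for a right multiplier $\Theta$. We have $H=H_{\max}$ if and only if $\Theta$ is outer. This is always so when $d=1$.
\end{lemma}

\begin{proof}
If $(f,g)\in\cG_{\max}$ and $g(0)=0$, then $f(0)=0$ and $(L_j^*f,L_j^*g)\in\cG_{\max}$ for every $j$. So $(f,g)$ is orthogonal to the wandering space of $\cG_{\max}$, which is therefore one-dimensional. This gives $C'$. The operator $\Theta:=C'^*\col{B}{A}$ satisfies $C'\Theta=\col{B}{A}$, and it commutes with $L$ because $C'$ is injective. Also $\cG=C'\,\overline{\Ran\Theta}$, which proves the criterion. If $d=1$, then $A=A'\Theta=\Theta A'$, so $\Theta$ has dense range.
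\end{proof}

\section{Polynomial density and Toeplitz factorization}\label{sec:ex}

Let $d\ge2$. Both examples use orthonormal vectors $\theta_n$, and right multipliers $F_m$ which act on them almost as coordinate projections. Put $\epsilon:=1/100$, $f_0(z):=(1-z)/2$ and $g_0:=1$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken on the unit circle.

\begin{lemma}\label{peaks}
There are one-variable polynomials $f_n,g_n$, $n\ge1$, with $\|f_n\|_\infty\le1$, $\|g_n\|_2=1$ and
\[ \|(f_m-\delta_{mn})g_n\|_2\le\epsilon^{m+n}\qquad(m,n\ge0). \]
\end{lemma}

\begin{proof}
The case $m=n=0$ is clear. Suppose $f_m,g_m$ have been chosen for $m<n$, with $f_m(1)=0$. Take $M$ so large that $\zeta:=e^{i\pi/M}$ satisfies $|f_m(\zeta)|<\epsilon^{2n}$ for $m<n$. Set
\[ f_n(z):=\Big(\frac{1-z^M}{2}\Big)^N,\qquad g_n(z):=K^{-1/2}\sum_{k=0}^{K-1}(\bar\zeta z)^k . \]
Then $f_n(1)=0$ and $f_n(\zeta)=1$. By dominated convergence, we can fix $N$ so that $\|f_ng_m\|_2\le\epsilon^{2n}$ for $m<n$. Since $|g_n|^2$ is a Fej\'er kernel centred at $\zeta$, we have $\|qg_n\|_2\to|q(\zeta)|$ as $K\to\infty$ for every polynomial $q$. A large $K$ therefore gives $\|(f_m-\delta_{mn})g_n\|_2\le\epsilon^{2n}$ for $m\le n$.
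\end{proof}

Define right multipliers $F_m:=f_m(R_1)$ for $m\ge0$ and $V_n:=g_n(R_1)R_2$ for $n\ge1$. The isometries $R_1^kR_2$, $k\geq0$, have orthogonal ranges. So $V_m^*V_n=\ip{g_m}{g_n}I$, and each $V_n$ is an isometry. Put
\[ \theta_0:=1,\qquad\theta_n:=V_n\theta_{n-1}=\fz_2g_1(\fz_1)\,\fz_2g_2(\fz_1)\cdots\fz_2g_n(\fz_1). \]
These polynomials are orthonormal, since every term of $\theta_n$ contains $\fz_2$ exactly $n$ times.

Each $\theta_n$ equals $g_n(R_1)w$ for a unit vector $w\in\ker R_1^*$. Hence $\|q(R_1)\theta_n\|=\|qg_n\|_2$ for every polynomial $q$. Also $\|q(R_1)^*x\|\le\|q(R_1)x\|$ for all $x$, because $R_1$ extends to a unitary. Therefore
\begin{equation}\label{diag}
\|(F_m-\delta_{mn})\theta_n\|\le\epsilon^{m+n},\qquad\|(F_m^*-\delta_{mn})\theta_n\|\le\epsilon^{m+n}\qquad(m,n\geq0).
\end{equation}

\subsection{The polynomials need not be dense}

We imitate the bidiagonal matrix $\theta_n\mapsto4^n(\theta_n-2\theta_{n+1})$. As in the limit-circle case for Jacobi matrices, its minimal and maximal operators differ.

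\begin{proof}[Proof of Theorem \ref{examples}\,\emph{(a)}]
For $m\geq1$ let $Q_m:=4^m(I-2V_{m+1})F_m$. We will use the sum
\[ \sum_{m\ge1}3\cdot4^m\epsilon^m=\tfrac18 . \]
By \eqref{diag} with $n=0$, the series $h:=\sum_{m\geq1}Q_m1$ converges in $\Fock$. For every free polynomial $p$ we have $ph=p(L)h=\sum_mQ_mp$. Let
\[ \xi:=\sum_{n\ge1}2^{-n}\theta_n,\qquad\text{so that }\|\xi\|<1 . \]

We first compute the formal product $\xi h$. For $n\ge1$, \eqref{diag} gives
\[ \theta_nh=4^n(\theta_n-2\theta_{n+1})+r_n,\qquad\|r_n\|\le\tfrac18 . \]
Since $\theta_n$ has no terms of degree below $n$, we may sum coefficient by coefficient, and the main terms telescope:
\[ \xi h=\sum_{n\ge1}\big(2^n\theta_n-2^{n+1}\theta_{n+1}\big)+\sum_{n\geq1}2^{-n}r_n=2\theta_1+r,\qquad\|r\|\le\tfrac18 . \]
Thus $\xi h\in\Fock$ and
\begin{equation}\label{big}
|\ip{\xi}{\xi h}|\ge\tfrac78 .
\end{equation}

Next we apply the adjoints. For $m\geq 1$,
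\[ (I-2V_{m+1}^*)\xi=\sum_{n\ge1}2^{-n}\theta_n-\sum_{n\ge0}2^{-n}\ip{g_{m+1}}{g_{n+1}}\theta_n . \]
The coefficient of $\theta_m$ is zero, and the moduli of the coefficients sum to at most $3$. By \eqref{diag}, $\|Q_m^*\xi\|\le3\cdot4^m\epsilon^m$. Hence $\eta:=\sum_mQ_m^*\xi$ satisfies $\|\eta\|\le\frac18$, and $\ip{\xi}{ph}=\ip{\eta}{p}$ for every polynomial $p$. In other words, $(\xi,-\eta)$ is orthogonal to
\[ \cG_0:=\overline{\{(ph,p):p\text{ a free polynomial}\}} . \]
By \eqref{big} and $|\ip{\eta}{\xi}|\le\frac18$, it is not orthogonal to $(\xi h,\xi)$. So $(\xi h,\xi)\notin\cG_0$.

The invariant subspace $\cG_0$ has the cyclic vector $(h,1)$, so it is the range of an inner column $\col{b(R)}{a(R)}$. The range of $a(R)$ contains the polynomials. So $a$ is outer, and we may take $a(0)>0$. Since $I-b(R)^*b(R)=a(R)^*a(R)$, the multiplier $b$ is non-CE, its Sarason function is $a$ by Lemma \ref{wold}, and (i) holds.

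Every $(f,g)\in\cG_0$ satisfies $f=gh$, and in particular $b^\tp=a^\tp h$. So $h$ is the series of Section \ref{sec:graph}, $\cG=\cG_0$, and $(\xi h,\xi)\in\cG_{\max}\setminus\cG$. By Theorem \ref{main}, (iv) fails.
\end{proof}

\begin{remark}
The proof of (i)$\Rightarrow$(iv) in \cite{JM} takes the polynomials to be a core for $H^*$, citing \cite{JM2}. By Lemma \ref{poly} they are a core for $H_{\max}^*$, which in this example is a different operator. The example also shows that two inner columns with outer denominators and different ranges, here $\cG$ and $\cG_{\max}$, can represent the same function $h$. So the uniqueness of Smirnov column--inner pairs quoted in \cite[Section 4]{JM} fails for $d\geq2$.
\end{remark}

\subsection{A Toeplitz operator which does not factor}

The second example uses an inductive limit of Fock spaces. Such limits are a familiar source of Cuntz row isometries; see \cite{DP,DLP}.

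\begin{proof}[Proof of Theorem \ref{examples}\,\emph{(b)}]
Let $\cK$ be the Hilbert space inductive limit of
\[ \Fock\xrightarrow{V_1}\Fock\xrightarrow{V_2}\Fock\xrightarrow{V_3}\cdots . \]
There are thus isometries $J_n:\Fock\to\cK$ with $J_{n-1}=J_nV_n$, whose ranges have dense union. Since each $V_n$ commutes with $L$, the formula $W_jJ_n=J_nL_j$ defines a row isometry on $\cK$. Put
\[ E:=\sum_{m\ge1}2^{-m}J_mF_m,\qquad T:=F_0^*F_0+E^*E . \]
The series converges in norm and $EL_j=W_jE$. So $T$ is left Toeplitz, with the non-zero factorable minorant $F_0^*F_0$.

Let $p_n:=2^n\theta_n$ for $n\geq1$. Since $J_n\theta_n=J_01$, the estimate \eqref{diag} gives
\[ \|F_0p_n\|\le(2\epsilon)^n,\qquad\|Ep_n-J_01\|\le(2\epsilon)^n . \]
Suppose that $T=G^*G$ for a right multiplier $G$. Then $\|Gx\|^2=\|F_0x\|^2+\|Ex\|^2$ for all $x$, so $Gp_n$ is a Cauchy sequence whose limit has norm one. But $Gp_n=p_n\cdot G1$ has no terms of degree below $n$, so the limit is zero. This is a contradiction.
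\end{proof}

The first statement below is the link with Question \ref{Q} drawn in \cite{JM}.

\begin{cor}
For each $d$, Question \ref{Q} has a positive answer if and only if \emph{(i)} holds for every non-CE $b$. Consequently, for $d\ge2$ there is a non-CE $b$ for which all five conditions fail.
\end{cor}

\begin{proof}
By Lemma \ref{wold}, (i) says that $I-B^*B$ is factorable. So it suffices to write each positive left Toeplitz $T$ with $\|T\|<1$ as $I-B^*B$, that is, to factor $I-T$. Apply Lemma \ref{wold} to the invertible operator $I-T$. Then $\Delta$ is invertible, and $\Delta^{-1}|_{\cK}$ intertwines $W$ with $L$. By \eqref{noint}, $\cK=0$.
\end{proof}

\section{Application to rational multipliers}\label{sec:rat}

Let $d<\infty$, and for $f\in\Fock$ put $\cE(f):=\operatorname{span}\{(L^\omega)^*f:\omega\ne\emptyset\}$. We use the following standard facts from realization theory; see \cite{BR}. A series $f$ is NC rational if and only if its Hankel matrix $(\hat f_{\alpha\beta})_{\alpha,\beta}$ has finite rank. Equivalently, its left backward shifts, or its right backward shifts, span a finite-dimensional space. In that case $L^*|_{\cE(f^\tp)}$ is the state tuple of a minimal Fornasini--Marchesini realization of $f$, whose size is $\dim_{FM}f=\dim\cE(f^\tp)$.

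The finite-dimensional step in the next proof is similar to one used in \cite{JMS}.

\begin{lemma}\label{finite}
Let $T\geq0$ be a non-zero left Toeplitz operator with $\dim\cE(T1)<\infty$. Then $T=A^*A$ with $a$ outer, and $A^*$ maps $\cE(a^\tp)$ bijectively onto $\cE(T1)$, intertwining the backward shifts.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{wold} and its proof, $\Delta^*(V^\omega)^*\Delta1=(L^\omega)^*T1$. So the injective operator $\Delta^*$ maps $\operatorname{span}\{(V^\omega)^*\Delta1:\omega\ne\emptyset\}$ onto $\cE(T1)$. This span is then finite-dimensional, and $\Delta^*$ is bounded below on it. By \eqref{tails}, for some constant $\kappa$,
\[ \|E1\|^2\le\sum_{|\omega|=n}\|(V^\omega)^*\Delta1\|^2\le\kappa\sum_{|\omega|=n}\|(L^\omega)^*T1\|^2\longrightarrow0 . \]
Hence $E=0$, $\Delta=A$ and $\Delta1=a^\tp$.
\end{proof}

\begin{thm}[NC rational Fej\'er--Riesz]
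Let $\mathfrak r\in\Mult$ be NC rational, and suppose that $T=\operatorname{Re}\mathfrak r(R)$ is positive and non-zero. Then $T=\mathfrak d(R)^*\mathfrak d(R)$ for an outer NC rational $\mathfrak d$ with $\dim_{FM}\mathfrak d=\dim_{FM}\mathfrak r$. The minimal realizations of $\mathfrak d$ and $\mathfrak r$ have jointly similar state tuples.
\end{thm}

\begin{proof}
We have $2\,T1=\mathfrak r^\tp+\overline{\mathfrak r(0)}$, so $\cE(T1)=\cE(\mathfrak r^\tp)$. Apply Lemma \ref{finite}.
\end{proof}

The bound obtained in \cite{JM} is $\dim_{FM}\mathfrak d\le2\dim_{FM}\mathfrak r$. Finally, we show that the five conditions all hold in the rational case.

\begin{thm}\label{rat}
A contractive NC rational multiplier $b$ is either inner or non-CE. In the second case its Sarason function $a$ is NC rational, $\dim_{FM}a\le\dim_{FM}b$, $H=H_{\max}$, and conditions \emph{(i)--(v)} all hold.
\end{thm}

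\begin{proof}
Suppose that $T=I-B^*B\neq0$. For $\omega\neq\emptyset$ we have $(L^\omega)^*T1=-B^*(L^\omega)^*b^\tp$, so $\cE(T1)=B^*\cE(b^\tp)$. Lemma \ref{finite} shows that $b$ is non-CE, that (i) holds, and that $a$ is rational with the stated bound.

It remains to show that the multiplier $\Theta$ of Lemma \ref{max} is outer. By (i) it is an isometry. Fix $j$ and let $x:=L_j^*\Theta1$, so that $\Theta^*x=L_j^*1=0$. The series $\Theta1=B'^*b^\tp+A'^*a^\tp$ is rational, because $A'^*$ and $B'^*$ commute with the backward left shifts. Hence $x$ is rational, and $\operatorname{span}\{(R^\omega)^*x\}$, taken over all words $\omega$, is finite-dimensional.

This space is invariant under $A'^*$, since $A'$ is a weak limit of polynomials in $R$. Also $A'^*$ is injective, since $\Ran A'\supseteq\Ran A$ is dense. So $x=A'^*y$ for some $y$. Then $A^*y=\Theta^*x=0$, whence $y=0$ and $x=0$. As $j$ was arbitrary, $\Theta$ is a unimodular constant.
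\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM} A. Aleman and B. Malman, Hilbert spaces of analytic functions with a contractive backward shift, \emph{J. Funct. Anal.} 277 (2019).
\bibitem{BK} J. A. Ball and T. L. Kriete, Operator-valued Nevanlinna--Pick kernels and the functional models for contraction operators, \emph{Integral Equations Operator Theory} 10 (1987).
\bibitem{BR} J. Berstel and C. Reutenauer, \emph{Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.
\bibitem{DLP} K. R. Davidson, J. Li and D. R. Pitts, Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras, \emph{J. Funct. Anal.} 224 (2005).
\bibitem{DP} K. R. Davidson and D. R. Pitts, Invariant subspaces and hyper-reflexivity for free semigroup algebras, \emph{Proc. London Math. Soc.} 78 (1999).
\bibitem{JM} M. T. Jury and R. T. W. Martin, Sub-Hardy Hilbert spaces in the non-commutative unit row-ball, arXiv:2204.05016.
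\bibitem{JM1} M. T. Jury and R. T. W. Martin, The Smirnov classes for the Fock space and complete Pick spaces, arXiv:1806.05270.
\bibitem{JM2} M. T. Jury and R. T. W. Martin, Operators affiliated to the free shift on the free Hardy space, arXiv:1807.08373.
\bibitem{JMS} M. T. Jury, R. T. W. Martin and E. Shamovich, Non-commutative rational Clark measures, arXiv:2201.08045.
\bibitem{MS} R. T. W. Martin and J. Sampat, A non-commutative de Branges--Rovnyak model for row contractions, arXiv:2601.05211.
\bibitem{NV} N. K. Nikolskii and V. I. Vasyunin, Notes on two function models, in \emph{The Bieberbach Conjecture}, Amer. Math. Soc., 1986.
\bibitem{P1} G. Popescu, Isometric dilations for infinite sequences of noncommuting operators, \emph{Trans. Amer. Math. Soc.} 316 (1989).
\bibitem{P2} G. Popescu, Characteristic functions for infinite sequences of noncommuting operators, \emph{J. Operator Theory} 22 (1989).
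\bibitem{P3} G. Popescu, Entropy and multivariable interpolation, \emph{Mem. Amer. Math. Soc.} 184 (2006).
\bibitem{Sa1} D. Sarason, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, 1994.
\bibitem{Sa2} D. Sarason, Unbounded Toeplitz operators, \emph{Integral Equations Operator Theory} 61 (2008).
\bibitem{Ti} D. Timotin, A short introduction to de Branges--Rovnyak spaces, arXiv:1411.4174.
\end{thebibliography}

\end{document}
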